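\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wE}{\widehat E}
\newcommand{\wpsi}{\widehat\psi}
\newcommand{\law}{\xrightarrow{\mathrm{law}}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Operator norms and spectral delocalization]
{Operator norms and a short proof of the spectral delocalization
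criterion for stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maini recently related the central limit theorem for Fourier--Hermite
functionals of a stationary Gaussian field on a locally compact Abelian
group to products of small-ball probabilities of convolution powers of the
spectral measure. We give a short, elementary proof of this criterion in
its full generality. The small-ball product controls the squared norm of an
integral operator: from above by one use of Cauchy--Schwarz, and from below
by testing on two indicators. Wick's formula then links this norm to
Gaussian convergence, in the real and complex cases at once. The proof uses
no stochastic integrals and quotes no fourth moment theorem.
\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for nonlinear functionals of stationary Gaussian fields are
a classical subject, see e.g.\ \cite{BM83,GS85,MP08}. This note concerns
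the spectral criterion of Maini \cite{Mai26}, whose setting is as follows.

Let $E$ be a second countable, Hausdorff, locally compact Abelian group
with Haar measure $\mu$. Its dual $\wE$ carries a compatible
translation-invariant metric, with open balls $B_\eps(\lambda)$, and
characters are written $e^{i\langle x,\lambda\rangle}$. For $T>0$, let
$X_T$ be a real, centered, jointly measurable stationary Gaussian field
on $E$ with
\[
\E[X_T(x)X_T(y)]=\int_{\wE}e^{i\langle x-y,\lambda\rangle}\,G_T(d\lambda),
\]
where $G_T$ is a symmetric probability measure. Fix $q\ge2$, a frequency
$z\in\wE$ and real windows $\psi_T\in L^1(\mu)$. With $H_q$ the $q$th
Hermite polynomial, the \emph{Fourier--Hermite functional} and its
normalization are
\[
F_T:=\int_EH_q(X_T(x))\,\psi_T(x)\,e^{-i\langle x,z\rangle}\,\mu(dx),
\qquad Y_T:=\frac{F_T}{\sqrt{\Var(F_T)}}.
\]
The problem is to decide whether $Y_T\law N_z$ as $T\to\infty$. Here $N_z$
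is a standard real Gaussian variable if $z=-z$, in which case $F_T$ is
real. Otherwise $N_z=(N_1+iN_2)/\sqrt2$, with $N_1,N_2$ independent
standard real Gaussian variables.

\medskip\noindent\textbf{Some notation.}
We put $\widehat f(\lambda)=\int_Ef(x)e^{i\langle x,\lambda\rangle}\mu(dx)$
and $\Var(F)=\E|F-\E F|^2$. The symbols $\lesssim$ and $\asymp$ refer to
all large $T$, with constants independent of $T$. For an operator,
$\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ the
Hilbert--Schmidt norm. We drop the index $T$ when it is fixed.

\subsection{Motivations}

For $1\le r<q$, set
\begin{gather*}
D_T(\eps):=G_T^{*q}(B_\eps(z)),\qquad
A_{T,r}(\eps):=\sup_{\alpha\in\wE}
G_T^{*r}(B_\eps(\alpha))\,G_T^{*(q-r)}(B_\eps(z-\alpha)),\\
\beta_{T,r}(M):=\frac{A_{T,r}(M/T)}{D_T(M/T)}.
\end{gather*}
The main theorem of \cite{Mai26} ties the convergence $Y_T\law N_z$ to
\emph{spectral delocalization}, that is, to the vanishing of the ratios
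$\beta_{T,r}$. Its proof there, the only one we know of, has two parts.
First, $F_T$ is written as a complexified multiple Wiener--It\^o integral,
and a complex fourth moment theorem is derived from the theorems of
Nualart--Peccati \cite{NP05} and Peccati--Tudor \cite{PT05}. Second, the
contraction norms, which are integrals of products of four oscillating
factors, are estimated on both sides. The upper bound needs a fourfold
truncation and a lemma on fourfold overlap events. The lower bound needs a
conditioning argument to restore positivity.

Our aim is to show that the quartic estimates can be replaced by a bilinear
one, and that the remaining probability needs only Wick's formula.

\subsection{Main result and interpretation}

We prove \cite[Theorem~5.9]{Mai26}, with the same hypotheses and
conclusions, as Theorem~\ref{thm:main}. Let
$K_{T,r}:L^2(G_T^{*(q-r)})\to L^2(G_T^{*r})$ be the operator with kernel
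$\wpsi_T(s+u-z)$, scaled to have Hilbert--Schmidt norm one. Informally, the
proof reads
\[
\|K_{T,r}\|^2\approx\beta_{T,r},\qquad\qquad
Y_T\law N_z\iff\max_{1\le r<q}\|K_{T,r}\|\to0 .
\]
The first relation holds because the kernel essentially couples a small
ball around $\alpha$ only with a small ball around $z-\alpha$, and the
kernel $1$ on a product of two sets has squared norm equal to the product
of their masses. The operator norm suits the problem for two reasons. The
tail of the kernel is removed by the triangle inequality, and any pair of
test functions gives a lower bound, however the kernel oscillates elsewhere.

The two concrete forms of the criterion,
\cite[Theorems~1.2 and~1.7]{Mai26}, follow by checking hypotheses.

\begin{corollary}\label{cor:torus}
Let $E=\T^d$, $\mu(E)=1$ and $\psi_T\equiv1$. Then
$\Var(F_T)=q!\,G_T^{*q}(\{z\})$. If this is positive for large $T$, then
$Y_T\law N_z$ if and only if, for $1\le r<q$,
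\[
\sup_{\alpha\in\Z^d}G_T^{*r}(\{\alpha\})\,G_T^{*(q-r)}(\{z-\alpha\})
=o\bigl(G_T^{*q}(\{z\})\bigr).
\]
\end{corollary}

\begin{corollary}\label{cor:euclid}
Let $E=\R^d$ or $\Z^d$, $G_T=G$ and $\psi_T=\psi(\cdot/T)$, where $\psi$ is
a real Schwartz function with $\int\psi>0$. If $z\notin\supp G^{*q}$, then
$\Var(F_T)=O(T^{-L})$ for every $L$. If $z\in\supp G^{*q}$ and
$D(2\eps)=O(D(\eps))$ as $\eps\to0$, then $\Var(F_T)\asymp T^{2d}D(1/T)$,
and $Y_T\law N_z$ if and only if $A_r(\eps)=o(D(\eps))$ as $\eps\to0$ for
$1\le r<q$.
\end{corollary}

\begin{remark}[Previous results]
For compact groups, a condition of this type was found by Marinucci and
Peccati \cite[Theorem~2]{MP08}. Their passage from a sum of squares to a
supremum is the discrete case of our passage from contractions to operator
norms. That small operator norms force Gaussian behavior is known from De
and Servedio \cite{DS18}; see \cite{HMP24} for a related necessary and
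sufficient condition. Our upper bound on $\|K_{T,r}\|$ is a form of Schur's
test, which is applied to a second-chaos problem in \cite{BBE26}.

Accordingly, we claim no novelty for Proposition~\ref{prop:gauss}, which is
an operator-norm form of the fourth moment theorem. Its short proof below
combines the method of diagrams \cite{BM83,GS85} with a count from
\cite{NP05}; compare the proof by moments in \cite{Nou11}. The elementary
arguments for the variance, the pseudovariance, the change of scale and the
two corollaries follow \cite{Mai26}, and are written out in full. Our
contribution is the route through Proposition~\ref{prop:norm}, which
replaces \cite[Theorem~5.8 and Lemma~6.1]{Mai26}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls Wick's formula and writes it in spectral
variables. Section~\ref{sec:main} states the two propositions and the
theorem, and Section~\ref{sec:proofs} contains the proofs.

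\section{Preliminaries}\label{sec:prelim}

\subsection{Wick's formula}

Consider $n$ vertices, each with finitely many legs, and attach to the legs
$l$ real, centered, jointly Gaussian variables $\xi_l$. A \emph{diagram} is
a partition of the legs into pairs, called edges, such that each edge joins
two different vertices. Wick's formula \cite[Theorem~3.12]{Jan97} states
that
\begin{equation}\label{eq:wick}
\E\prod_{i=1}^n\ \wick{\prod_{l\text{ leg of }i}\xi_l}
=\sum_{\text{diagrams }\gamma}\ \prod_{\{l,l'\}\in\gamma}\E[\xi_l\xi_{l'}].
\end{equation}
Here the Wick product $\wick{\xi_1\cdots\xi_m}$ is a universal polynomial
in the variables and their covariances, with $\wick{\xi}=\xi$, and with
$\wick{\xi^q}=H_q(\xi)$ when $\E\xi^2=1$. We also use the method of
moments: if all moments of a family of random vectors converge to those of
a Gaussian vector, then the family converges to it in law.

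\subsection{Spectral form of the moments}

Set
\[
V_T:=\int_{\wE}|\wpsi_T(\lambda-z)|^2\,G_T^{*q}(d\lambda),\qquad
k_T(\lambda):=\frac{\wpsi_T(\lambda-z)}{\sqrt{V_T}}\quad\text{if }V_T>0 .
\]
By \eqref{eq:wick} with $n=1,2$, we have $\E F_T=0$ and
$\Var(F_T)=q!\,V_T$. Fix $T$ with $V_T>0$. Then
\[
Y=q!^{-1/2}\int_EH_q(X(x))\,w(x)\,\mu(dx),\qquad
\widehat w=k,\qquad\int|k|^2\,dG^{*q}=1,
\]
where $w=V^{-1/2}\psi\,e^{-i\langle\cdot,z\rangle}$. Passing to
$\overline Y$ replaces $k$ by $k^\star(\lambda):=\overline{k(-\lambda)}$.

Take $Y^{(1)},\dots,Y^{(n)}\in\{Y,\overline Y\}$, with corresponding
$k_1,\dots,k_n\in\{k,k^\star\}$, and consider diagrams on $n$ vertices with
$q$ legs each. Give the edges $e$ independent frequencies
$\Lambda_e\sim G$. An edge joining $i<j$ contributes $\Lambda_e$ to vertex
$i$ and $-\Lambda_e$ to vertex $j$. Let $Z_i$ be the total at vertex $i$;
by symmetry, $Z_i\sim G^{*q}$. In \eqref{eq:wick}, write the covariance
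along $e$ as the mean of the character $\Lambda_e$ at $x_i-x_j$, and
integrate in $x_1,\dots,x_n$. Fubini's theorem applies since $w\in L^1$,
and gives
\begin{equation}\label{eq:moments}
\E\prod_{i=1}^nY^{(i)}=q!^{-n/2}\sum_\gamma J(\gamma),\qquad
J(\gamma):=\E\prod_{i=1}^nk_i(Z_i).
\end{equation}
In particular, $\E Y^2=\E[k(Z)k(-Z)]$ with $Z\sim G^{*q}$.

\section{Main result in the general setting}\label{sec:main}

Given $r$, let $S,S'\sim G_T^{*r}$ and $U,U'\sim G_T^{*(q-r)}$ be
independent. When $V_T>0$, define
$K_{T,r}:L^2(G_T^{*(q-r)})\to L^2(G_T^{*r})$, the largest norm $\rho_T$ and
the tail mass $\ell_T$ by
\[
K_{T,r}v(s):=\E[k_T(s+U)v(U)],\qquad
\rho_T:=\max_{1\le r<q}\|K_{T,r}\|,\qquad
\ell_T(\eps):=\int_{B_\eps(z)^c}|k_T|^2\,dG_T^{*q}.
\]
The next two propositions assume only that $V_T>0$.

\begin{proposition}[Operator norms and small balls]\label{prop:norm}
For $\eps>0$ and $1\le r<q$,
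\[
\Bigl(\inf_{B_{2\eps}(z)}\re k_T\Bigr)\sqrt{A_{T,r}(\eps)}
\ \le\ \|K_{T,r}\|\ \le\
\|k_T\|_\infty\sqrt{A_{T,r}(2\eps)}+\sqrt{\ell_T(\eps)} .
\]
\end{proposition}

\begin{proposition}[Operator norms and Gaussian limits]\label{prop:gauss}
We have $Y_T\law N_z$ if and only if $\rho_T\to0$ and
$\E Y_T^2\to\E N_z^2$.
\end{proposition}

The hypotheses of the theorem are \cite[Conditions~5.2--5.4]{Mai26}.

\begin{condition}[Localization]\label{c:loc}
$V_T>0$ for large $T$, and
$\lim_{M\to\infty}\limsup_{T\to\infty}\ell_T(M/T)=0$.
\end{condition}

\begin{condition}[Fourier control]\label{c:four}
For some constants $a,c_\psi,C_\psi>0$ and all large $T$, we have
$\wpsi_T(0)>0$, $|\wpsi_T|\le C_\psi\wpsi_T(0)$ on $\wE$, and
$\re\wpsi_T\ge c_\psi\wpsi_T(0)$ on $B_{a/T}(0)$.
\end{condition}

\begin{condition}[Doubling]\label{c:doub}
For some constants $\eps_0>0$, $C_D>1$ and all large $T$, we have
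$z\in\supp G_T^{*q}$ and $D_T(2\eps)\le C_DD_T(\eps)$ for $0<\eps<\eps_0$.
\end{condition}

\begin{theorem}[Maini's spectral criterion]\label{thm:main}
Under Conditions~\ref{c:loc}--\ref{c:doub}, the following hold.
\begin{enumerate}
\item[(i)] If $\beta_{T,r}(M)\to0$ for all $M>0$ and $1\le r<q$, then
$Y_T\law N_z$.
\item[(ii)] If $Y_T\law N_z$, then $\beta_{T,r}(\delta)\to0$ for all
$0<\delta<a/2$ and $1\le r<q$.
\item[(iii)] Let $\wE$ be discrete, or let $G_T$ not depend on $T$. Then
$\beta_{T,r}(M)\to0$ holds for all $M>0$ as soon as it holds for one.
Hence $Y_T\law N_z$ if and only if there is $\delta>0$ with
$\beta_{T,r}(\delta)\to0$ for all $1\le r<q$.
\end{enumerate}
\end{theorem}

\begin{remark}[Conditional formulation]
By the triangle inequality and independence,
\begin{equation}\label{eq:balls}
A_{T,r}(\eps/2)\le
\sup_{\alpha\in\wE}\PP\bigl(S\in B_\eps(\alpha),\ S+U\in B_\eps(z)\bigr)
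\le A_{T,r}(2\eps).
\end{equation}
Indeed, the event contains
$\{S\in B_{\eps/2}(\alpha),\,U\in B_{\eps/2}(z-\alpha)\}$, and it forces
$U\in B_{2\eps}(z-\alpha)$. As in \cite[Proposition~5.6]{Mai26}, doubling
therefore lets us replace $\beta_{T,r}(\delta)$ in (iii) by
$\sup_\alpha\PP(S\in B_{\delta/T}(\alpha)\mid S+U\in B_{\delta/T}(z))$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
For the lower bound, take $f=\one_{B_\eps(\alpha)}$,
$g=\one_{B_\eps(z-\alpha)}$ and $p=\E[f(S)g(U)]=\|f\|_2^2\|g\|_2^2$. Since
$S+U\in B_{2\eps}(z)$ whenever $f(S)g(U)\ne0$,
\[
p\inf_{B_{2\eps}(z)}\re k\le\re\langle K_rg,f\rangle\le\|K_r\|\sqrt p .
\]
Divide by $\sqrt p$ when $p>0$, and take the supremum over $\alpha$.

For the upper bound, let $B=B_\eps(z)$ and let $K'$ have kernel
$(k\one_B)(s+u)$. Then
$\|K_r-K'\|\le\|K_r-K'\|_{\rm HS}=\sqrt{\ell(\eps)}$. By Cauchy--Schwarz,
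\[
|K'v(s)|^2\le\E\bigl[|k(s+U)|^2\one_B(s+U)\bigr]\;
\E\bigl[\one_B(s+U')|v(U')|^2\bigr].
\]
Average over $s=S$ and condition on $U'$. Since $S+U'\in B$ means
$S\in B_\eps(z-U')$, we get
\begin{equation}\label{eq:schur}
\|K'v\|_2^2\le\|v\|_2^2\,\sup_{\alpha\in\wE}
\E\bigl[|k(S+U)|^2\,\one_{\{S\in B_\eps(\alpha),\,S+U\in B\}}\bigr].
\end{equation}
By \eqref{eq:balls}, the supremum is at most $\|k\|_\infty^2A_r(2\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
\emph{Sufficiency.}
In $J(\gamma)$, each factor has $L^2$ norm one and each $\Lambda_e$ occurs
in exactly two factors. \emph{Merge} two factors $f,g$ by replacing them
with the average of $fg$ over the variables they share, if any. This
preserves $J(\gamma)$, and each remaining variable still occurs in exactly
two factors. By Cauchy--Schwarz, the new factor has norm at most
$\|f\|_2\|g\|_2$. Merging until one constant is left gives
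$|J(\gamma)|\le1$.

If two vertices $i,j$ share exactly $q-r$ edges with $1\le r<q$, merge them
first. We may write $Z_i=S+U$ and $Z_j=S'-U$. If $k_i=k$, the merged factor
is $K_r[k_j(S'-\cdot)](S)$, whose norm is at most $\|K_r\|$. The same bound
holds if $k_i=k^\star$, because the operator is then
$v\mapsto(K_rv^\star)^\star$ and $\star$ preserves norms. Thus
$|J(\gamma)|\le\rho$ for such a diagram.

In every other diagram the vertices split into pairs, each pair sharing all
$q$ edges. Hence \eqref{eq:moments} gives
\[
\E\prod_{i=1}^nY^{(i)}
=\sum_{\pi}\prod_{\{i,j\}\in\pi}\E[Y^{(i)}Y^{(j)}]+O_{n,q}(\rho),
\]
where $\pi$ runs over the pairings of $\{1,\dots,n\}$. By \eqref{eq:wick}
with one leg per vertex and multilinearity, $N_z$ satisfies the same
formula without error term. Also $\E|Y_T|^2=1=\E|N_z|^2$. So if
$\rho_T\to0$ and $\E Y_T^2\to\E N_z^2$, all moments of
$(Y_T,\overline{Y_T})$ converge to those of $(N_z,\overline{N_z})$, and
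$Y_T\law N_z$.

\smallskip
\emph{Necessity.}
We compare $Y^2$ with the centered variable
\[
W:=\frac1{q!}\iint\wick{X(x)^qX(y)^q}\;w(x)w(y)\,\mu(dx)\mu(dy).
\]
By \eqref{eq:wick}, both $\E[Y^2\overline W]$ and $\E|W|^2$ equal
$q!^{-2}\sum J(\gamma)$, summed over the diagrams for
$(Y,Y,\overline Y,\overline Y)$ in which every edge goes from $\{1,2\}$ to
$\{3,4\}$. Hence $\Var(Y^2)\ge\E|W|^2$ by Cauchy--Schwarz. For
$0\le r\le q$, exactly $q!^2\binom qr^2$ of these diagrams have $r$ edges
between $1$ and $3$. Each of them has $r$ edges between $2$ and $4$, and
$q-r$ edges between $1$ and $4$ and between $2$ and $3$. Its value is
therefore
\[
\kappa_r:=\E\bigl[k(S+U)\,k(S'+U')\,\overline{k(S+U')}\,
\overline{k(S'+U)}\bigr]=\|K_r^*K_r\|_{\rm HS}^2\ge\|K_r\|^4 .
\]
Since $\kappa_0=\kappa_q=1$, we obtain
\[
\Var(Y^2)\ge\sum_{r=0}^q\binom qr^2\kappa_r\ge2+\rho^4 .
\]
Now let $Y_T\law N_z$. The bound $|J(\gamma)|\le1$ shows that $\E|Y_T|^6$
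is bounded. By uniform integrability, $\E Y_T^2\to\E N_z^2$ and
$\Var(Y_T^2)\to\Var(N_z^2)$. The last variance is $2$ in both the real and
the complex case, so $\rho_T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h_T:=k_T(z)=\wpsi_T(0)/\sqrt{V_T}$. Condition~\ref{c:four} says that
$|k_T|\le C_\psi h_T$ everywhere and $\re k_T\ge c_\psi h_T$ on
$B_{a/T}(z)$. By Condition~\ref{c:loc}, there is $M_0$ with
$\ell_T(M_0/T)\le1/2$ for large $T$. Since $\int|k_T|^2dG_T^{*q}=1$,
\[
c_\psi^2h_T^2D_T(a/T)\le1\le2C_\psi^2h_T^2D_T(M_0/T).
\]
By doubling, it follows that
\begin{equation}\label{eq:var}
h_T^2\,D_T(b/T)\asymp1\qquad\text{for each fixed }b>0 .
\end{equation}
Proposition~\ref{prop:norm} now gives, for fixed $0<\delta<a/2$ and $M>0$,
and all large $T$,
\begin{equation}\label{eq:sandwich}
c_\delta\sqrt{\beta_{T,r}(\delta)}\ \le\ \|K_{T,r}\|\ \le\
C_M\sqrt{\beta_{T,r}(2M)}+\sqrt{\ell_T(M/T)},
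\end{equation}
with constants $c_\delta,C_M>0$. The left inequality and
Proposition~\ref{prop:gauss} prove (ii).

For (i), let $T\to\infty$ and then $M\to\infty$ in the right inequality, to
get $\rho_T\to0$. If $z=-z$, then $\E Y_T^2=1=\E N_z^2$. If $z\ne-z$, then
for large $T$ the ball $B_{M/T}(z)$ cannot contain both $Z$ and $-Z$. By
symmetry and Cauchy--Schwarz,
$|\E Y_T^2|=|\E[k_T(Z)k_T(-Z)]|\le2\sqrt{\ell_T(M/T)}$, so
$\E Y_T^2\to0=\E N_z^2$. In both cases Proposition~\ref{prop:gauss}
applies.

For (iii), if $\wE$ is discrete, all balls of small enough radius are
singletons, so $\beta_{T,r}(M)=\beta_{T,r}(\delta)$ for large $T$. If $G_T$
does not depend on $T$, then $\beta_{T,r}(M)=\beta_{\delta T/M,\,r}(\delta)$.
In either case the convergence to zero does not depend on the scale, and
(i) and (ii) give the equivalence.
\end{proof}

\begin{remark}
The number $\kappa_r$ is the normalized squared contraction norm studied in
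\cite{Mai26}, and $\|K_r\|^4\le\kappa_r\le\|K_r\|^2$ because
$\|K_r\|_{\rm HS}=1$. For a reader who grants the real and complex fourth
moment theorems, this one line can replace Proposition~\ref{prop:gauss}.
Combined with \eqref{eq:sandwich}, it also recovers
\cite[Theorem~5.8]{Mai26}, with the error term $2\ell_T(M/T)$ in place of
$4\sqrt{\ell_T(M/T)}$.
\end{remark}

\subsection{Proof of the criterion in the two concrete settings}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Here $\wpsi_T=\one_{\{0\}}$, so $V_T=G_T^{*q}(\{z\})$, and $\ell_T\equiv0$
when $V_T>0$. Small balls in $\Z^d$ are singletons, so the three conditions
hold and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Let $\phi$ be the Fourier transform of $\psi$ on $\R^d$. If $E=\R^d$, then
$T^{-d}\wpsi_T(\theta)=\phi(T\theta)$. If $E=\Z^d$ and
$\theta\in[-\pi,\pi)^d$, Poisson summation adds the terms
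$\phi(T(\theta+2\pi j))$, $j\in\Z^d\setminus\{0\}$, whose sum is
$O(T^{-L})$ for every $L$. In both cases, uniformly in $\theta$,
\[
T^{-d}\wpsi_T(\theta)=\phi(T\theta)+o(1),\qquad
|\wpsi_T(\theta)|\lesssim T^d(1+T|\theta|)^{-L}.
\]
The first estimate gives Condition~\ref{c:four} and
$\wpsi_T(0)\asymp T^d$. The second settles the case
$z\notin\supp G^{*q}$.

In the other case, Condition~\ref{c:doub} is assumed. Since
$D(\eps_0)>0$ and $D\le1$, there is $\sigma$ with
$D(2\eps)\le2^\sigma D(\eps)$ for all $\eps>0$. Also
$V_T\gtrsim T^{2d}D(a/T)\gtrsim T^{2d}D(1/T)$. Summing over the shells
$B_{2^{j+1}/T}(z)\setminus B_{2^j/T}(z)$ gives, uniformly in $m\ge0$,
\[
\ell_T(2^m/T)\lesssim\sum_{j\ge m}2^{-2Lj}\,2^{\sigma(j+1)} .
\]
Taking $2L>\sigma$ proves Condition~\ref{c:loc}. The claims follow from
\eqref{eq:var} and Theorem~\ref{thm:main}(iii).
\end{proof}

\end{document}
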